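\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\aa{\alpha}
\def\bb{\beta}
\def\RR{\mathbb{R}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Dab}{D(\alpha,\beta)}
\newcommand{\Kab}{K(\alpha,\beta)}

\title{Sharp bounds for polytopes with few vertices and few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $d$-polytope with at most $d+1+\aa$ vertices and at most $d+1+\bb$ facets, $\aa,\bb\geq1$, is a pyramid whenever $d\geq\aa+\bb+\min\{\aa,\bb\}$. This is best possible and answers a question of Padrol. It follows from the sharp inequality $f_0+f_{d-1}\geq 3d+2$ for polytopes that are not joins. We also show that, in all large dimensions, the number of combinatorial types is $\aa^{\Theta(\aa)}$ when $\aa^{\varepsilon}\leq\bb\leq\aa^{1/7}$.
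\end{abstract}

\maketitle

Having few vertices does not make a family of polytopes small. As $d$ grows, the number of combinatorial types of $d$-polytopes is quadratic for $d+2$ vertices \cite[Section~6.1]{Gruenbaum}, exponential for $d+3$ vertices \cite{Fusy}, and superexponential for $d+4$ vertices \cite{Padrol2013,Shemer}. Padrol~\cite{Padrol2016} discovered that the growth stops if the facets are restricted as well. For positive integers $\aa$ and $\bb$, consider the $d$-polytopes with at most $d+1+\aa$ vertices and at most $d+1+\bb$ facets. Let $\Kab$ be the maximum over $d$ of the number of their combinatorial types, and let $\Dab$ be the largest $d$ for which one of them is not a pyramid. Both functions are symmetric, by polarity. Padrol proved that they are finite, with $\log\Kab=O(\aa^4+\bb^4)$ and
\[\aa+2\bb-1\leq\Dab\leq\binom{\bb}{2}+\aa+3\qquad\text{for }\aa\geq\bb\geq5,\]
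and asked whether $\Dab$ is linear in $\aa$ and $\bb$.

In this note we determine $\Dab$ exactly, and we find the order of $\log\Kab$ in a polynomial range of the parameters.

\begin{theorem}\label{thm:K}
Let $\aa\geq\bb\geq1$ and $\aa\geq2$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\log\Kab=O\big(\aa\bb\log(2\aa/\bb)\big)$;
\item $\log\Kab=O\big((\aa+\bb^7)\log\aa\big)$;
\item for each $\varepsilon>0$ there is a $\gamma>0$ such that $\log\Kab\geq\gamma\,\aa\log\aa$ whenever $\bb\geq\aa^\varepsilon$ and $\aa$ is large enough.
\end{enumerate}
In particular, $\log\Kab=\Theta_\varepsilon(\aa\log\aa)$ for $\aa^\varepsilon\leq\bb\leq\aa^{1/7}$.
\end{theorem}

The upper bounds rest on the following structural theorem, which is our main result. We write $\Delta_p$ for the $p$-simplex, $\times$ for the Cartesian product and $\ast$ for the join.

\begin{theorem}\label{thm:D}
For all positive integers $\aa$ and $\bb$,
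\[\Dab=\aa+\bb+\min\{\aa,\bb\}-1.\]
If $\aa\geq\bb$, the non-pyramids that attain this dimension are, up to combinatorial equivalence, precisely the joins of prisms
\[(\Delta_{p_1}\times\Delta_1)\ast\dots\ast(\Delta_{p_\bb}\times\Delta_1),\qquad p_i\geq1,\quad p_1+\dots+p_\bb=\aa.\]
If $\aa\leq\bb$, they are the polars of the extremal polytopes for $(\bb,\aa)$.
\end{theorem}

So the lower bound of \cite{Padrol2016} is always tight. This was known when $\min\{\aa,\bb\}=1$ and, by computation, when $\min\{\aa,\bb\}=2$ and $\max\{\aa,\bb\}\leq8$ (see \cite{Padrol2016,PadrolXC}).

Part~(a) of Theorem~\ref{thm:K} follows at once. Taking a pyramid increases the dimension and the numbers of vertices and facets by one, so apart from the simplex it is enough to count non-pyramids. By Theorem~\ref{thm:D} these have $d+1\leq3\aa$, and hence at most $4\aa$ vertices and at most $4\aa$ facets. A vertex lies in at least $d$ facets, so it \emph{misses} (does not lie in) at most $\bb+1$ of them. Listing the facets missed by each vertex gives
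\[\Kab\leq1+(4\aa)^2\left(\frac{4e\aa}{\bb+1}\right)^{4\aa(\bb+1)}.\]

We deduce Theorem~\ref{thm:D} from a finer inequality. Call a nonempty polytope \emph{irreducible} if it is not the join of two nonempty polytopes. Every nonempty polytope is a join of irreducible ones. By convention, a point has one facet, the empty face.

\begin{theorem}\label{thm:join}
If a $d$-polytope with $f_0$ vertices and $f_{d-1}$ facets is the join of $c$ irreducible polytopes, then
\[f_0+f_{d-1}\geq3(d+1)-c.\]
In particular, an irreducible $d$-polytope with $d+1+\aa$ vertices and $d+1+\bb$ facets has $d\leq\aa+\bb$. For all $\aa,\bb\geq1$ there is one with $d=\aa+\bb$.
\end{theorem}

As in \cite{Padrol2016}, we use induction on vertex figures. There, Marcus' bound on unneighborly polytopes \cite{Marcus} provides a vertex adjacent to all the others, and this is the source of the quadratic term \cite{WotzlawZiegler}. We take an arbitrary vertex instead, and bound the number of join factors of its vertex figure. The bound is a polyhedral analogue of Tarsi's lemma, which says that a minimally unsatisfiable formula in conjunctive normal form has more clauses than variables \cite{AharoniLinial}. The linear algebra step in Lemma~\ref{lem:touch} is adapted from Seymour's argument for minimal non-$2$-colorable hypergraphs \cite{Seymour} and from Kullmann's linear autarkies \cite{Kullmann}.

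\begin{proof}[Proof of Theorem~\ref{thm:D}]
By polarity, assume that $\aa\geq\bb$. Let $P$ be a non-pyramid of dimension $d\geq1$ with at most $d+1+\aa$ vertices and at most $d+1+\bb$ facets. Write $P=P_1\ast\dots\ast P_c$, where $P_i$ is an irreducible $d_i$-polytope with $d_i+1+\aa_i$ vertices and $d_i+1+\bb_i$ facets. The number of vertices, the number of facets and the dimension plus one are additive under joins, so $\sum\aa_i\leq\aa$ and $\sum\bb_i\leq\bb$. No $P_i$ is a simplex, because $P$ is not a pyramid. Hence $\bb_i\geq1$ for all $i$, and $c\leq\bb$. By Theorem~\ref{thm:join},
\[d+1=\sum_{i=1}^c(d_i+1)\leq\sum_{i=1}^c(\aa_i+\bb_i+1)\leq\aa+\bb+c\leq\aa+2\bb.\]

If equality holds, then $c=\bb$, $\sum\aa_i=\aa$, and $\bb_i=1$ and $d_i=\aa_i+1$ for all $i$. A non-pyramid of dimension $d_i$ with $d_i+2$ facets is combinatorially a product $\Delta_p\times\Delta_q$ with $p,q\geq1$ (apply \cite[Section~6.1]{Gruenbaum} to the polar). It has $d_i=p+q$ and $\aa_i=pq$, so $(p-1)(q-1)=0$ and $P_i$ is the prism $\Delta_{\aa_i}\times\Delta_1$.

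Conversely, each join in the statement has dimension $\aa+2\bb-1$, and it has $2\aa+2\bb$ vertices and $\aa+3\bb$ facets. It is not a pyramid, since every vertex misses two facets.
\end{proof}

To prove Theorem~\ref{thm:join} we replace polytopes by the cones over them, so that joins become direct sums. Let $T$ be a pointed polyhedral cone and let $h\colon T\to\RR$ be a maximum of finitely many linear forms. The maximal cones on which $h$ is linear are the \emph{cells} of $h$, and together with their faces they form a fan that subdivides $T$. On a cell $\sigma$, the function $h$ agrees with a unique linear form $\ell_\sigma$ on the span of $T$, and $h=\max_\sigma\ell_\sigma$. The one-dimensional cones of the fan are the \emph{rays} of $h$. They include the extreme rays of $T$, and we call the others \emph{new}. We will use that $h$ is subadditive, and that every $x\in T$ can be written as
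\begin{equation}\label{eq:rays}
x=\sum_k y^k\quad\text{with each $y^k$ on a ray of $h$ and}\quad h(x)=\sum_k h(y^k).
\end{equation}
For the latter, take the rays of a cell that contains $x$.

Suppose that $T=T_1\oplus\dots\oplus T_r$, and write $x_j$ for the component of $x$ in $T_j$. An index $j$ is \emph{idle} if there is a linear form $\ell$ with $h(x)=h(x-x_j)+\ell(x_j)$ for all $x\in T$, and \emph{active} otherwise. Adding a linear form to $h$ changes neither the fan nor the active indices. A cell $\sigma$ \emph{touches} $j$ if $\ell_\sigma$ is not identically zero on $T_j$, and a ray \emph{touches} $j$ if its component in $T_j$ is nonzero. To touch a set of indices is to touch one of its members.

\begin{lemma}\label{lem:touch}
Let $J$ be a nonempty set of active indices such that $h$ vanishes on $T_j$ for every $j\in J$. Then the total number of cells and new rays that touch $J$ is at least $|J|+1$.
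\end{lemma}

\begin{proof}
For each cell $\sigma$ and each new ray $\rho$ that touch $J$, consider the inequalities
\[\sum_{j\in J:\ \sigma\text{ touches }j}z_j\geq0\qquad\text{and}\qquad\sum_{j\in J:\ \rho\text{ touches }j}z_j\leq0\]
in the unknown $z\in\RR^J$. Suppose that there are at most $|J|$ of them. Then they have a solution $z\neq0$: solve all but one with equality, and change the sign of $z$ if necessary. Put $Z^+=\{j:z_j>0\}$, $Z^-=\{j:z_j<0\}$ and $Z=Z^+\cup Z^-$. Every cell that touches $Z^-$ also touches $Z^+$, and every new ray that touches $Z^+$ also touches $Z^-$.

Let $x\in T$ and $x'=x-\sum_{j\in Z}x_j$. Choose a relative interior point of $T_j$ for each $j\in Z^+$, and let $p$ be their sum. Since $\ell_\sigma\leq h=0$ on these cones, $\ell_\sigma(p)<0$ if $\sigma$ touches $Z^+$. Any other cell $\sigma$ does not touch $Z$, so it satisfies $\ell_\sigma(x'+sp)=\ell_\sigma(x)\leq h(x)$ for all $s$. Therefore, for large $s>0$,
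\[h(x'+sp)\leq h(x).\]

Now decompose $x'+sp$ as in~\eqref{eq:rays}. Its components indexed by $Z^-$ vanish and $T$ is pointed, so none of the rays used touches $Z^-$. Those that touch $Z^+$ are therefore not new. Each of them lies in a single $T_j$ with $j\in Z^+$, where $h$ is zero. The remaining summands add up to $x'$, and subadditivity gives $h(x'+sp)\geq h(x')$. Altogether,
\[h(x')\leq h(x)\leq h(x')+\sum_{j\in Z}h(x_j)=h(x').\]
Thus $h$ does not depend on the components indexed by $Z$. Since $Z$ is a nonempty set of active indices, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:active}
If $h$ has $a$ cells and $b$ new rays, then at most $a+b-1$ indices are active.
\end{proposition}

\begin{proof}
We use induction on $r$. If no index is active there is nothing to prove, since $a\geq1$. So assume that $1$ is active. Let $h'$ be the restriction of $h$ to the face $T'=T_2\oplus\dots\oplus T_r$, and let it have $a'$ cells and $b'$ new rays. (If $T'=\{0\}$, then $a'=1$ and $b'=0$.) Let $J$ be the set of indices $j\geq2$ that are active for $h$ but idle for $h'$. By induction, $h$ has at most $(a'+b'-1)+|J|+1$ active indices, so it suffices to show that
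\begin{equation}\label{eq:gain}
a+b\geq a'+b'+|J|+1.
\end{equation}

The fan of $h'$ consists of the cones of the fan of $h$ that lie in $T'$. Hence the new rays of $h'$ are new rays of $h$. For each cell $\tau$ of $h'$ choose a cell $\sigma\supseteq\tau$ of $h$. Then $\ell_\sigma$ restricts to $\ell_\tau$, so the chosen cells are distinct. We call these $a'+b'$ cells and new rays of $h$ \emph{inherited}.

Suppose that $J\neq\emptyset$. After subtracting a linear form from $h$, we may assume that $h'(x)=h'(x-x_j)$ for all $j\in J$ and $x\in T'$. Then $h$ and all the forms $\ell_\tau$ vanish on $T_j$. Moreover, every cell of $h'$ has $T_j$ as a direct summand, so a ray of $h'$ that touches $j$ is an extreme ray of $T_j$. Thus no inherited cell or ray touches $J$, and \eqref{eq:gain} follows from Lemma~\ref{lem:touch}.

Suppose that $J=\emptyset$. If some new ray of $h$ touches $1$, then $b>b'$ and we are done. Otherwise every ray lies in $T_1$ or in $T'$, and \eqref{eq:rays} and subadditivity give $h(x)=h(x_1)+h'(x-x_1)$. As $1$ is active, $h$ is not linear on $T_1$. Hence $a\geq2a'\geq a'+1$, which proves~\eqref{eq:gain}.
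\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
The proof is by induction on $d$. For a point, both sides equal $2$. Both sides are additive under joins, so we may assume that $P$ is an irreducible $d$-polytope with $d\geq1$.

Let $v$ be any vertex. In linear coordinates in which $v$ corresponds to $(0,1)$, the cone over $P$ is
\[C=\{(x,t):x\in T,\ t\geq h(x)\},\]
where $T$ is the cone over the vertex figure $P/v$ and $h$ is a maximum of linear forms. The facets of $P$ that contain $v$ correspond to the facets of $P/v$, and those that miss $v$ correspond to the $a$ cells of $h$. The vertices other than $v$ correspond to the rays of $h$, that is, to the vertices of $P/v$ and the $b$ new rays.

Write $P/v$ as a join of $r$ irreducible polytopes, and accordingly $T=T_1\oplus\dots\oplus T_r$. If an index $j$ were idle, with linear form $\ell$, then $C$ would be the direct sum of the nonzero cones $\{(x,\ell(x)):x\in T_j\}$ and $\{(x,t)\in C:x_j=0\}$, and $P$ would be a join. So all indices are active, and $a+b\geq r+1$ by Proposition~\ref{prop:active}. By induction,
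\[f_0(P)+f_{d-1}(P)=f_0(P/v)+f_{d-2}(P/v)+a+b+1\geq(3d-r)+(r+2)=3d+2.\]

To see that the bound is attained, let $d=\aa+\bb$ and consider the cone in $\RR^d\times\RR$ given by the $d+1+\bb$ irredundant inequalities
\[x_j\geq0\quad(1\leq j\leq d),\qquad t+x_j\geq0\quad(1\leq j\leq\bb),\qquad t+x_{\bb+1}+\dots+x_d\geq0.\]
It is generated by the $d+1+\aa$ vectors
\[(0,1),\qquad(e_j,0)\quad(1\leq j\leq d),\qquad(e_1+\dots+e_\bb+e_j,-1)\quad(\bb<j\leq d).\]
Indeed, this is clear for points with $t\geq0$. From a point with $t<0$ one can subtract a nonnegative combination of the last $\aa$ vectors, of total weight $-t$, while keeping $x\geq0$. Comparing supports shows that no generator is redundant.

The vertex $(0,1)$ misses all the facets that involve $t$. The vertex $(e_j,0)$ misses one of them and also the facet $x_j=0$. The remaining vertices miss the facet $x_1=0$. So the bipartite graph of vertex-facet non-incidences is connected. For a join, this graph is the disjoint union of the graphs of the factors, and therefore our polytope is irreducible.
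\end{proof}

We return to Theorem~\ref{thm:K}. The idea for part~(b) is that, when $\bb$ is small, the polytope is a Cayley sum whose summands use few edge directions. Let $P$ be a $d$-polytope, $d\geq1$, with $n$ vertices and facets $F_1,\dots,F_m$, where $m=d+1+\bb$ and $\bb\geq1$. Using the facet inequalities as coordinates, the cone over $P$ becomes
\[C=\Big\{x\in\RR^m_{\geq0}:\sum_{k=1}^m x_kg_k=0\Big\}\]
for some vectors $g_1,\dots,g_m$ that span $\RR^\bb$ (a Gale transform of the polar). A vertex $u$ misses $F_k$ if and only if $u_k>0$. Let $\Gamma$ be the graph on $[m]$ in which $i$ and $k$ are adjacent if some vertex misses both $F_i$ and $F_k$.

Let $I$ be a stable set of $\Gamma$ and $H=[m]\setminus I$. For $i\in I$, take the vertices that miss $F_i$, scale them so that $u_i=1$, and let $V_i\subset\RR^H$ be the set of their restrictions to $H$. Put $C_0=C\cap\RR^H$ and $\Pi_i=C_0+\conv V_i$. The polyhedron $\Pi_i$ is the section $x_i=1$ of a face of $C$, and its vertex set is $V_i$. As in any pointed polyhedron, the bounded edges form a connected graph on the vertices. Since $F_k\not\subseteq F_i$, we also have
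\begin{equation}\label{eq:min}
\min_{u\in V_i}u_k=0\qquad\text{for all }i\in I,\ k\in H.
\end{equation}
The next lemma is in the spirit of McMullen's description of Minkowski summands by Gale transforms~\cite{McMullen}.

\begin{lemma}\label{lem:edges}
Let $B\subseteq I$ and $i\in I\setminus B$. If $g_i$ lies in the span of $\{g_j:j\in B\}$, then every bounded edge of $\Pi_i$ is parallel to a bounded edge of $\Pi_j$ for some $j\in B$.
\end{lemma}

\begin{proof}
No vertex misses two facets indexed by $I$. Hence, for $\lambda\in\RR^I_{\geq0}$,
\[\Pi(\lambda):=\{x\in\RR^H:(x,\lambda)\in C\}=C_0+\sum_{j\in I}\lambda_j\conv V_j.\]
This set depends only on $\sum\lambda_jg_j$. Separating the positive and negative terms of the linear dependence gives $\lambda,\lambda'\geq0$ with $\Pi(\lambda)=\Pi(\lambda')$, where $\lambda_i=1$ and $\lambda'$ is supported on $B$.

Let $E$ be a bounded edge of $\Pi_i$, and let $\varphi$ be generic among the linear forms whose minimum on $\Pi_i$ is attained exactly on $E$. Then $\varphi$ is positive on $C_0\setminus\{0\}$, and on each $\Pi_j$ it is minimized at a vertex or at a bounded edge parallel to $E$. The face of $\Pi(\lambda)=\Pi(\lambda')$ that minimizes $\varphi$ is not a point, so the second alternative holds for some $j\in B$.
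\end{proof}

\begin{lemma}\label{lem:cover}
The graph $\Gamma$ has a stable set whose complement has at most $2\sqrt{3n\bb^3}$ elements.
\end{lemma}

\begin{proof}
Let $i_1k_1,\dots,i_sk_s$ be an induced matching, and take $I=\{i_1,\dots,i_s\}$. The coordinate $k_1$ is positive at some point of $V_{i_1}$, so by~\eqref{eq:min} it varies along some bounded edge of $\Pi_{i_1}$. It vanishes on $V_{i_2},\dots,V_{i_s}$. By Lemma~\ref{lem:edges}, $g_{i_1}$ is not in the span of $g_{i_2},\dots,g_{i_s}$. By symmetry these $s$ vectors are linearly independent, and $s\leq\bb$.

Each vertex of $P$ misses at most $\bb+1$ facets, so $\Gamma$ has $\nu\leq n\binom{\bb+1}{2}\leq n\bb^2$ edges. We may assume that $\nu>0$. Take a maximal matching, say of size $\mu\leq\nu$, and declare two of its members adjacent if an edge of $\Gamma$ connects them. The resulting graph has $\mu$ nodes, at most $\nu$ edges, and no stable set of size greater than $\bb$. Tur\'an's theorem gives $\mu^2/(2\nu+\mu)\leq\bb$, whence $\mu^2\leq3n\bb^3$. The nodes not covered by the matching form the required stable set.
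\end{proof}

Like Goodman and Pollack \cite{GoodmanPollack} and Alon \cite{Alon}, we count polytopes through sign patterns. By results of Warren and of Pollack and Roy (see \cite[Theorem~6.2.1]{Matousek}), a list of $s$ real polynomials of degree at most $\delta\geq1$ in $N$ variables takes at most $(50\,\delta(s+N))^N$ sign patterns in $\{-,0,+\}^s$.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Part~(a) was proved above. For~(b) it is again enough to count non-pyramids, which have $n,m\leq4\aa$. As the bound increases with $\bb$, we may assume that $m=d+1+\bb$. Take the stable set of Lemma~\ref{lem:cover}, and remove at most $\bb$ of its elements to get a stable set $I$ such that the vectors indexed by $H=[m]\setminus I$ span $\RR^\bb$. Choose $B\subseteq I$ indexing a basis of the span of $\{g_i:i\in I\}$. Then
\[\eta:=|H\cup B|=O(\aa^{1/2}\bb^{3/2}).\]
Label the vertices by $[n]$. We encode the vertex-facet incidences in four steps.

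\begin{enumerate}[label=(\arabic*),leftmargin=2em,itemsep=3pt]
\item Record $n$, $m$, $H$, $B$ and, for each vertex, the facet indexed by $I$ that it misses, if there is one. There are $\aa^{O(\aa)}$ possibilities.

\item Record the signs of the $\bb\times\bb$ minors of the matrix $G=(g_k)_{k\in H\cup B}$. These are at most $\eta^\bb$ polynomials of degree $\bb$ in $\eta\bb$ variables, so there are $\aa^{O(\eta\bb^2)}$ possibilities. The signs determine the supports of the minimal positive dependencies of $G$, which are the supports of the vertices that miss no facet indexed by $I\setminus B$. Record also the label that goes with each support, in one of at most $n^n$ ways.

\item For each $i\in I\setminus B$, record a spanning tree on $V_i$ made of bounded edges of $\Pi_i$. For each edge $uu'$ of the tree, record the labels of two points $w,w'$ of a common $V_j$, $j\in B$, such that $u-u'$ is a multiple of $w-w'$. They exist by Lemma~\ref{lem:edges}. The trees have at most $n$ edges in total, so there are $\aa^{O(\aa)}$ possibilities.

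\item For all $i\in I\setminus B$, $u,u'\in V_i$ and $k\in H$, record the sign of $u_k-u'_k$. By~\eqref{eq:min}, this tells us whether $u$ lies in $F_k$, and so all the incidences are now known.
\end{enumerate}

We bound the number of possibilities in~(4) when the data of (1)--(3) are fixed. The support of a point $w\in V_j$ with $j\in B$ indexes linearly independent vectors. Using~(2), extend it to the lexicographically first possible basis inside $H$. Cramer's rule gives $w=\tilde w/\theta$, where $\theta$ and the nonzero entries of $\tilde w$ are, up to sign, known $\bb\times\bb$ minors of $G$. For a tree edge as in~(3) we thus have
\[u-u'=\xi\,(\theta'\tilde w-\theta\tilde w')\]
for some real number $\xi$. Summing along paths in the trees, each difference in~(4) is the value of a fixed polynomial of degree at most $2\bb+1$ in the entries of $G$ and the numbers $\xi$. There are at most $n^2m$ polynomials and at most $\eta\bb+n$ variables, which gives $\aa^{O(\eta\bb+\aa)}$ sign patterns.

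In total there are $\aa^{O(\aa+\eta\bb^2)}$ encodings. Since $\eta\bb^2=O(\aa^{1/2}\bb^{7/2})=O(\aa+\bb^7)$, this proves~(b).

For the lower bound~(c), we may assume that $\varepsilon\leq1/2$. Put $k=\lceil2/\varepsilon\rceil$, $p=\lfloor\aa^\varepsilon\rfloor$ and $q=\lfloor\aa/2^k\rfloor$. For a family $\cE$ of $q$ distinct $k$-subsets of $[p]$ with union $[p]$, let
\[P_\cE=\Big\{(x,y)\in\RR^\cE_{\geq0}\times\RR^p:\ \sum_{E\in\cE}x_E=1,\quad0\leq y_i\leq\sum_{E\ni i}x_E\ \text{ for }i\in[p]\Big\}.\]
This polytope has dimension $d=q+p-1$ and at most $q+2p\leq d+1+\bb$ facets. Its fiber over $x$ is the box $\sum_Ex_E[0,1]^E$, so its vertices are the $2^kq\leq\aa$ points $(e_E,\mathbf 1_S)$ with $S\subseteq E\in\cE$.

Each equation $y_i=0$ defines a facet, which $(e_E,\mathbf 1_S)$ misses exactly when $i\in S$. The members of $\cE$ are the sets $S$ of size $k$ that occur in this way. Hence $\cE$ can be recovered from the combinatorial type once these $p$ facets are identified, and each type arises from at most $(q+2p)^p=\aa^{o(\aa)}$ families. To construct families, fix $p$ sets that cover $[p]$ and choose the other $q-p$ freely. Since $\binom pk=\Omega_\varepsilon(\aa^2)$, the number of choices is
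\[\binom{\binom pk-p}{q-p}\geq\bigg(\frac{\binom pk-p}{q}\bigg)^{q-p}\geq\aa^{(2^{-k}-o(1))\aa}.\]
So (c) holds with $\gamma=2^{-k-1}$.
\end{proof}

While $\Dab$ is now known for all parameters, we have not determined the order of $\log\Kab$ outside the range of Theorem~\ref{thm:K}. On the diagonal, our bounds only place $\log K(\aa,\aa)$ between $\Omega(\aa\log\aa)$ and $O(\aa^2)$. Is the lower bound the truth?

Theorem~\ref{thm:join} suggests a related problem. The projective images of a join of $c$ irreducible polytopes form a family of dimension $(d+1)^2-c$, and the theorem says that this is at most $f_0+f_{d-1}+(d+1)(d-2)$. Does the same bound hold for the dimension of the whole realization space? It holds with equality for polygons and, by the Legendre--Steinitz formula (see \cite{RastanawiSinnZiegler}), for $3$-polytopes. For simplicial polytopes it is Barnette's lower bound on the number of facets~\cite{Barnette}.

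\end{document}
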